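\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\oh{\mathcal{O}}
\def\BB{\mathrm{BB}}
\def\bC{\mathbf{C}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bW{\mathbf{W}}
\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bx{\mathbf{x}}

\begin{document}

\title{Green's kernels and heights of cycles in a fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose into local terms the Beilinson--Bloch height of two cycles lying in the same smooth fiber of a projective family over a curve. The archimedean terms are regularized values of Brylinski's Green's kernel. For abelian schemes this proves a conjecture of Lilienfeldt and Shnidman, which they established when the cycles have algebraic companions in a dense set of nearby fibers. As in their application, the model of the fiber is taken to be regular. Without this, the formula holds modulo logarithms of the bad primes.
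\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $F$ be a number field and $Y$ a smooth projective variety of dimension $2n-1$ over $F$. Let $f\colon Y\to\bar C$ be a flat morphism to a smooth projective geometrically connected curve, smooth over a dense open subset $C$. Put $m=n-1$. Fix a point $x\in C(F)$, a function $t\in F(C)$ with a simple zero at $x$, and cycles $Z_1,Z_2$ of codimension $m$ on $X=f^{-1}(x)$ that are null-homologous on $Y$. Cycles have rational coefficients.

Suppose that $f$ extends to a flat morphism $\bY\to\bC$ of regular projective flat models over $\oh_F$. Let $\bx$ and $\bZ_i$ be the closures of $x$ and $Z_i$, and let $\bX$ be the inverse image of $\bx$. Suppose also that there is a vertical cycle $E=\sum_vE_v$ such that $\bZ_1+E$ is orthogonal to all vertical cycles of codimension $n$. The Beilinson--Bloch height is then defined by
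\[
\langle Z_1,Z_2\rangle^{\BB}=(-1)^n\,\widehat{\deg}\bigl((\bZ_1+E,g_1)\cdot(\bZ_2,g_2)\bigr),
\]
where $g_i$ is a Green's current for $Z_i$ and $dd^cg_1+\delta_{Z_1}=0$.

Write $Q(a,b)=(-1)^m(a\cdot b)$ for the signed intersection form on a smooth fiber. For an embedding $\sigma\colon F\to\C$, let $G_\sigma(x,y)[Z_1]$ be the Green's section with pole $[Z_1]$ at $x$ (Definition \ref{def:green}). It is a real $(m,m)$-class on the fiber above $y$. Let $z_2(y)$ be any $C^\infty$ family of such classes with $z_2(x)=[Z_2]$. We set
\begin{align}
\langle Z_1,Z_2\rangle_\sigma&=\lim_{y\to x}\Bigl(Q\bigl(G_\sigma(x,y)[Z_1],z_2(y)\bigr)-Q(Z_1,Z_2)\log|t(y)|\Bigr),\label{eq:arch}\\
\langle Z_1,Z_2\rangle_v&=Q(Z_1,Z_2)\ord_v(d_xt)+(-1)^n(E_v\cdot\bZ_2)\qquad(v\nmid\infty).\label{eq:fin}
\end{align}
Here $d_xt$ is viewed as a rational section of the conormal bundle of $\bx$. The intersection number $(E_v\cdot\bZ_2)$ is taken over the residue field at $v$, whose order we denote by $q_v$.

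\begin{theorem}\label{thm:main}
The sections $G_\sigma(x,\cdot)[Z_1]$ and the limits \eqref{eq:arch} exist. If $\bX$ is regular, then
\[
\langle Z_1,Z_2\rangle^{\BB}=\sum_{\sigma\colon F\to\C}\langle Z_1,Z_2\rangle_\sigma+\sum_{v\nmid\infty}\langle Z_1,Z_2\rangle_v\log q_v .
\]
In general, the equality holds modulo the $\Q$-span of the $\log q_v$ for those $v$ above which $\bX$ is not regular.
\end{theorem}

Lilienfeldt and Shnidman conjectured this formula for compactified abelian schemes and cycles supported on abelian subvarieties \cite[Conj.~4.2]{LS}. Their finite terms have no vertical correction, which corresponds to $E=0$. In their application $\bX$ is an abelian scheme over $\oh_F$.

\begin{corollary}\label{cor:LS}
With signs and weights normalized as in \eqref{eq:arch} and \eqref{eq:fin}, Conjecture 4.2 of \cite{LS} holds whenever $E=0$ and $\bX$ is regular.
\end{corollary}

The formula also determines the sign of the height in fibers that are high enough. Let $h_\omega$ be an absolute Weil height for the canonical bundle of $\bar C$.

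\begin{corollary}\label{cor:pos}
Suppose that $\bY\to\bC$ is smooth and that $\bC$ is semistable. There is a constant $c$ with the following property. Let $F'/F$ be finite, let $x\in\bar C(F')$, and let $Z$ be a cycle over $F'$ as above whose class in the fiber is primitive. Assume that one can take $E=0$ over the minimal desingularization of $\bC_{\oh_{F'}}$. Then
\[
\left|\frac{\langle Z,Z\rangle^{\BB}}{[F':\Q]}-Q(Z,Z)\,h_\omega(x)\right|\le c\,Q(Z,Z).
\]
In particular, $\langle Z,Z\rangle^{\BB}>0$ if $h_\omega(x)>c$ and the class of $Z$ in the fiber is non-zero.
\end{corollary}

\subsection{Earlier work}
The regularization of local heights by a tangent vector goes back to Gross \cite{Gross}. Brylinski \cite{Br} attached a Green's kernel to a polarized variation of Hodge structures, and the appendix to that paper shows that it computes archimedean heights of cycles in distinct fibers.

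Zhang \cite[Conj.~1.2.1, Thm.~1.2.2]{Zh} treated cycles in a common fiber, with archimedean terms given by fiber integrals of a Green's current. Section \ref{s:height} below is a direct derivation of a formula of his type, and we claim no novelty for its conclusion.

Lilienfeldt and Shnidman \cite[Thm.~4.3]{LS} combined these two results under the assumption that $z_2(y)$ is algebraic for a dense set of $y$. On a modular curve the CM points provide such a set, but a general family need not have one. Our contribution is to remove this assumption.

\subsection{Strategy of proof}
We identify the fiber integrals with the Green's kernel through a differential equation, so no cycles are needed in the nearby fibers. The classes of $g_1$ on the fibers form a harmonic section, whose Hodge norm stays bounded at the singular fibers. Bochner's formula and the maximum principle show that such a section is determined by its pole. A single tame symbol then computes both the constant term at the pole and the finite part of the intersection.

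\subsection{Limitations}
This result is much narrower than the Gross--Zagier formula of \cite{LS}. It falls short of the two main questions that formula raises. The first is whether heights of generalized Heegner cycles, and hence the central derivatives, are always non-negative. The second is whether a cycle of non-zero height has non-zero $\ell$-adic Abel--Jacobi image. We prove neither. In particular, Corollary \ref{cor:pos} concerns one fiber at a time and says nothing about Hecke components.

\subsection{Notations and conventions}
We follow \cite{GS}. Thus $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\widehat{\dv}\,\phi=(\dv\phi,-\log|\phi|^2)$, and the archimedean part of $\widehat{\deg}$ is $\frac12\sum_\sigma\int$. Green's currents are taken modulo the images of $\partial$ and $\bar\partial$. We write $Y_y=f^{-1}(y)$.

\section{Green's kernels}\label{s:green}

In this section we work over $\C$.

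\subsection{Harmonic sections}
Let $V$ be a real variation of Hodge structures of weight $0$ on $C$, with flat connection $D$, polarization $S$ and Weil operator $J$. The Hodge norm is given by $\|a\|^2=S(a,J\bar a)$. A smooth real section $G$ of type $(0,0)$ is \emph{harmonic} if
\[
D(*JDG)=0,
\]
where $*$ is the star operator on $1$-forms. Since $D^*=-J^{-1}*D*J$, this is the equation $\square G=0$ of \cite{Br} and \cite[\S7]{LS}.

\begin{lemma}\label{lem:bochner}
If $G$ is harmonic, then $d*d\|G\|^2=2\|DG\|^2\,\mathrm{vol}$.
\end{lemma}

\begin{proof}
We have $\|G\|^2=S(G,G)$. Only the component of $DG$ with values of type $(0,0)$ pairs non-trivially with $G$, and $J$ fixes that component. Hence $*d\|G\|^2=2S(G,*JDG)$. Differentiating gives $2S(DG\wedge *JDG)$, which is the right-hand side.
\end{proof}

\begin{definition}\label{def:green}
Suppose that $V$ has no non-zero flat global section. Let $z\in V_x$ be real of type $(0,0)$, and extend it to a smooth local section $z(y)$ of that type. A \emph{Green's section with pole $z$} is a harmonic section $G$ on $C\setminus\{x\}$ such that
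\begin{enumerate}
\item $G(y)-\log|t(y)|\,z(y)$ is bounded near $x$;
\item $\|G\|$ is bounded near $\bar C\setminus C$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:unique}
There is at most one Green's section with pole $z$. If $G^{\mathrm{Br}}$ is Brylinski's kernel, then $G^{\mathrm{Br}}(x,\cdot)z$ is a Green's section.
\end{proposition}

\begin{proof}
Let $H$ be the difference of two Green's sections. By Lemma \ref{lem:bochner}, $\|H\|^2$ is a bounded subharmonic function on the complement of a finite subset of $\bar C$. It extends subharmonically to $\bar C$, so it is constant. The lemma now gives $DH=0$, whence $H=0$.

By its defining properties \cite[Prop.~2.9]{Br}, recalled in \cite[Prop.~4.1]{LS}, the section $G=G^{\mathrm{Br}}(x,\cdot)z$ is harmonic and satisfies (1). It also extends smoothly across $\bar C\setminus C$ as a section of Deligne's canonical extension. The flat bilinear form $S$ extends holomorphically to that bundle. Therefore $\|G\|^2=S(G,G)$ is bounded near $\bar C\setminus C$.
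\end{proof}

We denote the Green's section with pole $z$ by $G(x,\cdot)z$.

\subsection{Fiber integrals of Green's currents}
The variation $R^{2m}f_*\R(m)$ on $C$ is polarized by means of the Lefschetz decomposition. By Deligne's semisimplicity theorem \cite[\S4.2]{De}, it is the direct sum of its constant part and a subvariation $V$ without flat global sections. The two summands are orthogonal for $Q$.

Every invariant class is restricted from $Y$ \cite[Thm.~4.1.1]{De}. Since $Z_i$ is null-homologous on $Y$, it follows that $[Z_i]\in V_x$. The Green's section in \eqref{eq:arch} is the one for this $V$.

We may take $g=g_1$ to be real and smooth away from the support of $Z_1$. For $y\in C\setminus\{x\}$, the form $g|_{Y_y}$ is $dd^c$-closed. By the $\partial\bar\partial$-lemma there is a unique real $(m,m)$-class $\Gamma(y)$ with
\[
\Gamma(y)\cdot[\eta]=\int_{Y_y}g\wedge\eta
\]
for all closed $(m,m)$-forms $\eta$ on $Y_y$. It is the class of the harmonic part of $g|_{Y_y}$.

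\begin{proposition}\label{prop:harm}
The section $\Gamma$ is harmonic, and $\|\Gamma\|$ is bounded near $\bar C\setminus C$.
\end{proposition}

\begin{proof}
Fix a K\"ahler form on $Y$ in the polarizing class. Then $\|\Gamma(y)\|$ is at most a constant times the $L^2$-norm of $g|_{Y_y}$. The form $g$ is bounded outside any neighborhood of $X$, and the fibers have constant volume. This proves the second assertion.

Let $U\subset C\setminus\{x\}$ be a disc with coordinate $w$. On each fiber we can write
\[
g|_{Y_y}=h_y+\partial u_y+\bar\partial\bar u_y,
\]
with $h_y$ harmonic and $u_y$ of type $(m-1,m)$. The Green's operators of the fibers vary smoothly, so $u_y$ can be chosen smoothly in $y$. Extend this family to a form $u$ of the same type on $f^{-1}(U)$, and put $g'=g-\partial u-\bar\partial\bar u$. Then $\vartheta=\partial g'$ is a closed form of type $(m+1,m)$ that restricts to zero on every fiber.

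Such a form defines a cohomology-valued $1$-form on $U$ by
\[
[\vartheta](\xi)=[\iota_{\tilde\xi}\vartheta|_{Y_y}],
\]
where $\tilde\xi$ is any lift of $\xi$; the restriction is closed by Cartan's formula. We claim that $D[\vartheta]=0$. Indeed, a flat section over $U$ is represented by a closed form $\eta$ on $f^{-1}(U)$, and its pairing with $[\vartheta]$ is the closed $1$-form $f_*(\vartheta\wedge\eta)$.

Lifting $\partial/\partial w$ and $\partial/\partial\bar w$ to vector fields of the same type, we find
\[
[\vartheta]=a\,dw+b\,d\bar w,\qquad a\in H^{m,m},\quad b\in H^{m+1,m-1}.
\]
Now $Ja=a$ and $Jb=-b$, while $*dw=-i\,dw$ and $*d\bar w=i\,d\bar w$. Thus $*J[\vartheta]=-i[\vartheta]$. Since $g'$ is closed on the fibers and represents $\Gamma$, we have $D\Gamma=[dg']=[\vartheta]+\overline{[\vartheta]}$. Consequently
\[
*JD\Gamma=-i[\vartheta]+i\,\overline{[\vartheta]},
\]
and this form is $D$-closed.
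\end{proof}

\section{Heights}\label{s:height}

\subsection{A tame symbol}
Let $Z$ be a component of $Z_1$, with closure $\bZ$. Choose an irreducible subvariety $T\subset Y$ of dimension $m+1$ that contains $Z$, is regular at the generic point of $Z$, and is not contained in $X$. Let $\bS$ be the normalization of its closure in $\bY$, and let $\bX'$ be the pullback of $\bX$ to $\bS$.

By weak approximation, there is a function $\phi$ on $\bS$ of order $1$ along the prime divisor above $\bZ$ and of order $0$ along the other components of $\bX'$. Keeping the name $\bZ$ for that prime divisor, we write
\[
\dv\phi=\bZ-\bW .
\]

Let $\bR$ denote the pullback of the divisor $\bx-\dv t$ of $\bC$, so that $\dv t=\bX'-\bR$ on $\bS$. The line bundle $\oh(\bx)$ is trivial near any finite set of points of $\bC$. We may therefore choose $t$ so that $\bR$ has no component in common with $\bX'$ or $\bW$, simultaneously for all components $Z$. We make this choice until Section \ref{s:final}.

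For a prime divisor $P$ of $\bS$, put
\[
\tau_P=\bigl(\phi^{\ord_Pt}/t^{\ord_P\phi}\bigr)\big|_P .
\]
Up to sign this is the tame symbol of $\{\phi,t\}$, so $\sum_P\dv\tau_P=0$ \cite[Prop.~1]{Ka}. The components of $\bW$ contribute $(\bX'-\bR)\cdot\bW$ to this sum, and those of $\bR$ contribute $-\bR\cdot(\bZ-\bW)$. Let $\tau$ be the collection of the $\tau_P$ with $P\subset\bX'$. Then $\dv\tau=\bR\cdot\bZ-\bX'\cdot\bW$.

We push forward to $\bY$ and sum over the components of $Z_1$ with their multiplicities, keeping the same letters for the sums. This gives
\begin{equation}\label{eq:tame}
\bZ_1=\bW+\dv\phi,\qquad \bX\cdot\bW+\dv\tau=\bR\cdot\bZ_1 .
\end{equation}

\subsection{Asymptotics at the pole}
Fix an embedding $\sigma$. We use $t$ as a coordinate at $x$, and write $y$ for $t(y)$.

\begin{lemma}\label{lem:asy}
For every smooth $(m,m)$-form $\eta$ near $X$ we have, as $y\to0$,
\[
\int_{T\cap Y_y}\log|\phi|^2\,\eta=\log|y|^2\int_{Z_1}\eta+\sum_{P\subset\bX'}\int_{P(\C)}\log|\tau_P|^2\,\eta+o(1).
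\]
\end{lemma}

\begin{proof}
Pass to a resolution of $\bS(\C)$ on which $\dv t$ and $\dv\phi$ together have normal crossings. The form $\eta$ restricts to zero on exceptional divisors, because their images have dimension less than $m$. By a partition of unity, it suffices to work on a polydisc in $\C^{m+1}$ on which
\[
t=\prod_jw_j^{b_j},\qquad\phi=u\prod_jw_j^{a_j},
\]
with $u$ a unit and $\eta$ compactly supported. We must show that each divisor $P_k=\{w_k=0\}$ with $b_k>0$ contributes $\int_{P_k}(a_k\log|y|^2+\log|\tau_{P_k}|^2)\eta$.

Put $\rho=|y|^\varepsilon$ with $\varepsilon>0$ small. On the fiber $t=y$, the form $\eta$ is dominated by a sum over $k$ of pullbacks of Lebesgue measure under the projection omitting $w_k$. Only indices with $b_k>0$ matter, and the projection then has degree at most $b_k$. For such $k$ we have
\[
|\log|\phi||\ll|\log|y||+\sum_{j\ne k}|\log|w_j||.
\]
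Where two coordinates have absolute value at most $\rho$, one of them survives each projection. This part of the fiber therefore contributes $O(\rho^2|\log|y||)=o(1)$.

On the rest of the fiber exactly one coordinate $w_k$ has absolute value at most $\rho$, and $b_k>0$. There the fiber consists of $b_k$ graphs over the other coordinates. On them $w_k$ and its first derivatives are $O(|y|^\kappa)$ for some $\kappa>0$, provided that $\varepsilon$ is small. On each graph,
\[
b_k\log|\phi|^2=a_k\log|y|^2+\log|\tau_{P_k}|^2+O(|y|^\kappa).
\]
Summing over the graphs gives the required integral over the part of $P_k$ where the other coordinates exceed $\rho$. The omitted part of $P_k$ again contributes $O(\rho^2|\log|y||)$.
\end{proof}

Let $W$ be the generic fiber of $\bW$. Choose a Green's form $g_W$ of logarithmic type for $W$ such that $g=g_W-\log|\phi|^2$ modulo the images of $\partial$ and $\bar\partial$. Define a current on $X$ by
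\[
g_0=g_W|_X-\log|\tau|^2 .
\]
The cycle $\bR\cdot\bZ_1$ is vertical, so \eqref{eq:tame} shows that $dd^cg_0=0$. Hence $g_0$ defines a real $(m,m)$-class $\Gamma_0$ on $X$.

\begin{proposition}\label{prop:pole}
For every smooth family $z(y)$ of real $(m,m)$-classes near $x$, we have
\[
\Gamma(y)\cdot z(y)=-\log|y|^2\,\bigl([Z_1]\cdot z(x)\bigr)+\Gamma_0\cdot z(x)+o(1).
\]
\end{proposition}

\begin{proof}
Represent $z$ by a smooth $(m,m)$-form $\eta$ that is closed on the fibers. For small $y\neq0$, the fiber $Y_y$ meets $T$, $W$ and $Z_1$ properly. Restriction of Green's currents to $Y_y$ is then well defined and commutes with $\widehat{\dv}$ \cite[\S\S2.1, 4.2]{GS}. Thus
\[
\Gamma(y)\cdot z(y)=\int_{Y_y}g_W\wedge\eta-\int_{T\cap Y_y}\log|\phi|^2\,\eta .
\]
The fiber integral of a Green's form of logarithmic type against a smooth form is continuous wherever its cycle meets the fibers properly \cite[Prop.~1.5.1]{BGS}. Since $W$ meets $X$ properly, the first integral is continuous at $y=0$. Lemma \ref{lem:asy} evaluates the second.
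\end{proof}

\subsection{Restriction to the fiber}

\begin{proposition}\label{prop:res}
If $\bX$ is regular, then
\[
(-1)^n\langle Z_1,Z_2\rangle^{\BB}=\frac12\sum_\sigma\Gamma_{0,\sigma}\cdot[Z_2]+\sum_{v\nmid\infty}\Bigl((E_v\cdot\bZ_2)-(Z_1\cdot Z_2)\ord_v(d_xt)\Bigr)\log q_v .
\]
\end{proposition}

\begin{proof}
Let $\iota\colon\bX\to\bY$ be the inclusion, and put $\widehat Z_1=(\bZ_1+E,g)$. This class has zero curvature. By the projection formula \cite[Prop.~2.3.1]{BGS}, the left-hand side is the arithmetic degree of $\iota^*\widehat Z_1$ on $\bZ_2$.

The first identity in \eqref{eq:tame} gives $\widehat Z_1=(\bW+E,g_W)$. Restrict this to $\bX$ and add $\widehat{\dv}\,\tau$. The second identity then gives
\[
\iota^*\widehat Z_1=(\bR\cdot\bZ_1+\iota^*E,\ g_0).
\]
The current $g_0$ contributes the first sum in the statement, and $\iota^*E$ contributes the terms $(E_v\cdot\bZ_2)\log q_v$.

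Near the point of $\bx$ above $v$, write $t=ut_v$, where $t_v$ is a local equation for $\bx$. Then $\bx-\dv t=-\dv u$ and $d_xt=u(x)\,d_xt_v$. It follows that
\[
\bR|_{\bX}=-\sum_v\ord_v(d_xt)\,\bX_v .
\]
Since $\bX$ is regular, the product $\bZ_1\cdot\bZ_2$ is defined on $\bX$. Its degree on $\bX_v$ equals its generic degree $(Z_1\cdot Z_2)$. This accounts for the remaining terms.
\end{proof}

\section{Final formula}\label{s:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the component of $-\frac12\Gamma$ in $V$. It is harmonic and bounded near $\bar C\setminus C$ by Proposition \ref{prop:harm}. Proposition \ref{prop:pole}, applied to a smooth frame, shows that it satisfies condition (1) of Definition \ref{def:green} with $z=[Z_1]$. So the Green's section exists, and $G=G(x,\cdot)[Z_1]$ by Proposition \ref{prop:unique}.

Changing the extension $z_2(y)$ changes the expression in \eqref{eq:arch} by $O(|y|\,|\log|y||)$. We may thus take $z_2(y)$ in $V$. Proposition \ref{prop:pole} then shows that the limit exists and that
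\[
\langle Z_1,Z_2\rangle_\sigma=\tfrac12(-1)^n\,\Gamma_{0,\sigma}\cdot[Z_2].
\]
When $\bX$ is regular, the formula for our choice of $t$ is now Proposition \ref{prop:res}.

Another choice of $t$ multiplies $d_xt$ by some $\alpha\in F^\times$. This changes the right-hand side by
\[
Q(Z_1,Z_2)\Bigl(\sum_{v\nmid\infty}\ord_v(\alpha)\log q_v-\sum_\sigma\log|\sigma(\alpha)|\Bigr),
\]
which is zero by the product formula.

Finally, let $\Sigma$ be the finite set of places above which $\bX$ is not regular. The proof of Proposition \ref{prop:res} applies over the ring of $\Sigma$-integers, where the arithmetic degree takes values in $\R/\sum_{v\in\Sigma}\Q\log q_v$. This gives the last assertion.
\end{proof}

\begin{remark}
The regularity of $\bX$ cannot be dropped from the exact formula. Take $n=1$ and $f$ of degree $2$, with $\bX=\mathbf P+\mathbf P'$ a sum of two sections and $Z_1=Z_2=P-P'$. The identity
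\[
(\mathbf P-\mathbf P')^2=\bX\cdot(\mathbf P+\mathbf P')-4\,\mathbf P\cdot\mathbf P'
\]
produces an additional term $4(\mathbf P\cdot\mathbf P')_v\log q_v$ at each place where the sections meet.
\end{remark}

\section{Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:LS}]
By Proposition \ref{prop:unique}, the section in \eqref{eq:arch} is given by Brylinski's kernel. Hence \eqref{eq:arch} is the archimedean term of \cite[\S4.2.1]{LS}. For $E=0$, \eqref{eq:fin} is the finite term of \cite[\S4.2.2]{LS} in our normalization. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
Here $C=\bar C$. Fix a smooth metric on each of its complex fibers. On real sections of type $(0,0)$ write $D=\nabla+\Theta$, where $\nabla$ preserves the type and $\Theta$ is the part of order zero that changes it. The $(0,0)$-component of $\square$ is
\[
L=\nabla^*\nabla+\Theta^*\Theta .
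\]
This is a Laplace-type operator on a compact surface. Its kernel consists of flat sections, so it is invertible on $V$. By the standard parametrix construction, the kernel of $-2\pi L^{-1}$ is $\log\operatorname{dist}(x,y)$ times parallel transport near the diagonal, plus a uniformly bounded term.

Apply this kernel to $[Z]$ and subtract $G(x,\cdot)[Z]$. The difference is bounded and is killed by $L$ away from $x$. The singularity is removable, so the difference is zero. For a primitive class we have $\|[Z]\|^2=Q(Z,Z)$, and therefore
\[
\langle Z,Z\rangle_\sigma=-Q(Z,Z)\log\|d_xt\|_\sigma+O\bigl(Q(Z,Z)\bigr)
\]
uniformly in $F'$, $x$, $Z$ and $\sigma$.

Let $\bC'$ be the minimal desingularization of $\bC_{\oh_{F'}}$. The pullback of $\bY$ to $\bC'$ is regular, and its restriction to $\bx$ is smooth over $\oh_{F'}$. So the exact formula of Theorem \ref{thm:main} applies. The relative dualizing sheaf of $\bC'$ is the pullback of the sheaf $\omega$ of $\bC$, and it restricts to the conormal bundle of $\bx$. Summing the local terms gives
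\[
\langle Z,Z\rangle^{\BB}=Q(Z,Z)\,\widehat{\deg}(\bx^*\bar\omega)+O\bigl([F':\Q]\,Q(Z,Z)\bigr).
\]
Since $\widehat{\deg}(\bx^*\bar\omega)/[F':\Q]=h_\omega(x)+O(1)$, this is the stated inequality. The last assertion follows because $Q(Z,Z)>0$ for a non-zero primitive class, by the Hodge--Riemann relations.
\end{proof}

\end{document}
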